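\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}

\newcommand{\famsym}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defini}{Definition}

\begin{document}

\title{A Short Proof that Empty Triangles\\ Have No Selection Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A triangle spanned by a planar point set is empty if its interior avoids the set.
Fabila-Monroy, Hidalgo-Toscano, Perz and Vogtenhuber proved that, for all $0\le\alpha\le1$, some set of $n$ points in general position has $\Theta(n^{3-\alpha})$ empty triangles, of which only $O(n^{3-2\alpha})$ can share an interior point.
We give a short proof of this theorem that uses no outside result except Pick's formula.
We perturb a grid by generic translations of its residue classes modulo $2,4,8,\dots$, cover the empty triangles by fans, and replace each point by a short parabolic arc.
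\end{abstract}

\section{Introduction}

Consider a set $S$ of $n$ points of the plane in \emph{general position}, that is, with no three on a line.
Any three of them span a \emph{triangle of $S$}.
Our triangles are closed: a point that \emph{lies in} a triangle may be on its boundary, while a point that \emph{stabs} it belongs to its interior.
By the First Selection Lemma, due to Boros and F\"uredi~\cite{BF84} in the plane and to B\'ar\'any~\cite{B82} in all dimensions, some point stabs $\Omega(n^3)$ triangles of $S$.

The Second Selection Lemma~\cite{BFL90,ABFK92} deals with a prescribed family of $t$ triangles of $S$.
Aronov et al.~\cite{ACE91} found a point stabbing $\Omega(t^3/(n^6\log^5 n))$ of them.
Eppstein~\cite{E93} and Nivasch and Sharir~\cite{NS09} reduced the logarithmic factor.
Recently, Cao, Qi and Wang~\cite{CQW26} removed it and showed that the resulting bound is tight for $t\ge n^{5/2}$.
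For $t=\Theta(n^{3-\alpha})$ with $0\le\alpha\le1$, Eppstein~\cite{E93} gave families in which every point stabs $O(n^{3-2\alpha})$ triangles.
In these upper bounds, the family may be chosen freely.

No such choice is available for the family of all \emph{empty} triangles of $S$, those stabbed by no point of $S$.
We write $\tau(S)$ for their number, whose minimum over $n$-point sets is $\Theta(n^2)$; see Katchalski and Meir~\cite{KM88} and B\'ar\'any and F\"uredi~\cite{BF87}.
Fabila-Monroy, Hidalgo-Toscano, Perz and Vogtenhuber~\cite{FHPV} showed that this family can nevertheless meet Eppstein's bound.
The purpose of this paper is a simpler proof of their result.

\begin{theorem}[\cite{FHPV}]\label{thm:main}
Let $n\ge3$ and $0\le\alpha\le1$. There is a set $S$ of $n$ points in general position such that $\tau(S)=\Theta(n^{3-\alpha})$ and each point of the plane lies in, and hence stabs, only $O(n^{3-2\alpha})$ empty triangles of $S$. The implied constants are absolute.
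\end{theorem}

The proof in~\cite{FHPV} uses Valtr's squared Horton sets~\cite{V92,BV04}, which are grids perturbed so that every grid line becomes a Horton set~\cite{H83}.
It counts their empty triangles direction by direction, and then replaces each point by four concave arcs.
We owe this plan to~\cite{FHPV}, and the idea of separating alternate points to Horton.
Perturbing the grid in successively smaller steps is also the method of Valtr and of Conlon and Lim~\cite{CL21}.
Three changes make the proof short.

First, we do not construct any Horton set or prescribe which points move up or down.
We translate residue classes generically, in stages, which treats all directions alike.
Each row of the grid is examined at the stage at which it stops being straight, and one induction replaces the classification of visible edges.

Second, a single count covers all empty triangles, whether or not they are degenerate in the grid, and all points of the plane, including the vertices.
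It replaces the six counts of~\cite{FHPV}: three heights of triangles, each for stabbing and for incidence.
It also yields the quadratic bound on the number of empty triangles, which is cited there from~\cite{BV04}.

Third, a bound for closed triangles survives small perturbations by compactness (closed depth is likewise bounded before perturbing in~\cite{CQW26}).
So the passage to general $\alpha$ needs no case analysis on the stabbing point and no condition on concurrent segments.

\paragraph{Outline.}
Section~\ref{sec:grids} introduces dyadic grids and proves a linear bound on the number of their empty triangles through a point (Theorem~\ref{thm:grid}).
Section~\ref{sec:arcs} replaces their points by arcs and derives Theorem~\ref{thm:main}.

\section{Dyadic grids}\label{sec:grids}

Let $m\ge2$ and $G=\{1,\dots,m\}^2$.
Two points of $G$ are in the same \emph{class modulo $2^j$} if their difference is in $2^j\Z^2$.
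We move the points of $G$ in stages. The position of $p\in G$ at \emph{stage $j$} is $\pi_j(p)$, starting with $\pi_0(p)=p$.

\begin{defini}
The set $P=\pi_m(G)$ is a \textbf{dyadic grid} if, for each $0\le j\le m$:
\begin{enumerate}
\item\label{p:shift} On each class modulo $2^j$, the map $\pi_j$ is a translation by a vector of length less than $1/(2m)$.
\item\label{p:generic} Three points that are not all in one class modulo $2^j$ are not collinear at stage $j$.
\item\label{p:keep} Three points that are not collinear at stage $j$ have the same orientation at all later stages as at stage $j$.
\end{enumerate}
\end{defini}

To obtain $\pi_j$ from $\pi_{j-1}$, translate each class modulo $2^j$ by a vector of its own.
Properties~\ref{p:shift} and~\ref{p:keep} hold if these vectors are short enough.
In a triple as in Property~\ref{p:generic}, some point moves independently of the other two, so collinearity is a nontrivial polynomial equation in the vectors.
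Finitely many such equations can be avoided by arbitrarily short vectors. Thus dyadic grids exist.
The classes modulo $2^m$ are single points, so $P$ consists of $m^2$ points in general position.
We write $p^*=\pi_m(p)$.

A \emph{direction} is a vector $v\in\Z^2$ with coprime coordinates.
A \emph{row} of direction $v$ and \emph{level} $j$ is a set
\[
G\cap\{p+t\,2^jv : t\in\Z\},\qquad p\in G.
\]
It is an arithmetic progression, and it is the intersection of a line with a class modulo $2^j$.
If it has at least two points, then taking alternate points splits it into two rows of level $j+1$, its \emph{halves}.

A \emph{fan} with \emph{apex} $z$ is a family of triangles $u_1u_2z,\ u_2u_3z,\ \dots,\ u_{s-1}u_sz$ such that $(u_i,u_l,z)$ is counterclockwise for all $i<l$.
The rays from $z$ to $u_1,\dots,u_s$ then appear in this order within an angle smaller than $180^\circ$.
Hence a point other than $z$ lies in at most two triangles of the fan.

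Our first lemma takes the place of the visible-edge arguments in~\cite[Section~2]{FHPV}.

\begin{lemma}\label{lem:fans}
Let $X$ be a row with at most $2^L$ points, where $L\ge0$ is an integer, and let $c\in G\setminus X$.
The empty triangles $a^*b^*c^*$ of $P$ with $a,b\in X$ belong to a union of at most $L$ fans with apex $c^*$, each having fewer than $|X|$ triangles.
\end{lemma}

\begin{proof}
We use induction on $L$. There is nothing to prove if $|X|=1$, so let $|X|\ge2$ and let $j$ be the level of $X$.
At stage $j$, the row $X$ lies on a line and $c$ is off that line.
This follows from Property~\ref{p:shift} if $c$ is in the class of $X$ modulo $2^j$, and from Property~\ref{p:generic} otherwise.
Rotate the picture so that the line is horizontal, with $c$ above it.
By Property~\ref{p:shift}, the left-to-right order of $X$ is the same at all stages.
By Property~\ref{p:keep}, the triangles $a^*b^*c^*$ with $a,b$ consecutive in $X$ form a fan.
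This settles the case $|X|=2$.

Let $|X|\ge3$. At stage $j+1$, the halves of $X$ lie on two horizontal lines, which are distinct by Property~\ref{p:generic}.
Suppose that $a,b\in X$ are not consecutive, that $a$ is left of $b$, and that one of them is in the lower half.
Its neighbor in $X$ towards the other one is a point $p$ of the upper half, strictly between $a$ and $b$; see Figure~\ref{fig:split}.
The triples $(a,p,c)$ and $(p,b,c)$ are counterclockwise at stage $j$, and $(a,b,p)$ is counterclockwise at stage $j+1$.
All three orientations persist, so $p^*$ stabs $a^*b^*c^*$.

Thus every empty triangle $a^*b^*c^*$ outside our fan has both $a$ and $b$ in the upper half.
This half has at most $2^{L-1}$ points, so $L-1$ further fans suffice.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.75]
\begin{scope}
\draw[fill=black!8] (1,0)--(4,0)--(2.5,2.2)--cycle;
\draw[dotted] (-0.4,0)--(5.4,0);
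\foreach \x in {0,...,5} \fill (\x,0) circle (2pt);
\fill (2.5,2.2) circle (2pt) node[above] {$c$};
\node[below] at (1,0) {$a$};
\node[above] at (2,0) {$p$};
\node[above right] at (4,0) {$b$};
\end{scope}
\begin{scope}[xshift=7.5cm]
\draw[fill=black!8] (1,0)--(4,0.4)--(2.5,2.2)--cycle;
\draw[dotted] (-0.4,0)--(5.4,0);
\draw[dotted] (-0.4,0.4)--(5.4,0.4);
\foreach \x in {1,3,5} \fill (\x,0) circle (2pt);
\foreach \x in {0,2,4} \fill (\x,0.4) circle (2pt);
\fill (2.5,2.2) circle (2pt) node[above] {$c$};
\node[below] at (1,0) {$a$};
\node[above right] at (2,0.4) {$p$};
\node[above right] at (4,0.4) {$b$};
\end{scope}
\end{tikzpicture}
\caption{A row of level $j$ at stage $j$ (left) and at stage $j+1$ (right).}
\label{fig:split}
\end{figure}

Next we show that few rows matter for a given apex $c\in G$.
A row of direction $v$ is \emph{next to $c$} if
\begin{itemize}
\item[(a)] it has level $0$ and lies on one of the four lines $\{x:\det(v,x-c)=h\}$ with $h\in\{\pm1,\pm2\}$; or
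\item[(b)] it is a half of a row of direction $v$ whose other half contains $c$.
\end{itemize}
Such a row does not contain $c$, and its points $x$ satisfy $|\det(v,x-c)|\le2$.

The next lemma rests on a classical fact about lattice triangles, which is also used in~\cite[Section~3]{FHPV}.
We read it off from Pick's formula~\cite{P99}: a triangle with vertices in $\Z^2$, with $I$ integer points in its interior and $B$ on its boundary, has area $I+B/2-1$.

\begin{lemma}\label{lem:next}
Every empty triangle of $P$ can be labeled $a^*b^*c^*$ so that $a$ and $b$ lie in a common row next to $c$.
\end{lemma}

\begin{proof}
If the three corresponding points of $G$ are collinear, take the row of highest level that contains them all.
One of its halves contains exactly two of them, and (b) applies.

Otherwise they span a triangle with no integer point in its interior, since such a point would belong to $G$ and would stay inside by Property~\ref{p:keep}.
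Let $ab$ be a side with the most integer points, and write $b-a=gv$ with a direction $v$ and an integer $g\ge1$.
Then $B\le3g$, and twice the area is
\[
g\,|\det(v,a-c)|=B-2<3g.
\]
Hence $|\det(v,a-c)|\in\{1,2\}$, and (a) applies.
\end{proof}

\begin{theorem}\label{thm:grid}
Let $P$ be a dyadic grid of $m^2$ points. Each point $q$ of the plane lies in $O(m^2)$ empty triangles of $P$.
\end{theorem}

\begin{proof}
Label the empty triangles containing $q$ as in Lemma~\ref{lem:next}, and group them by the direction $v$ of the row.
Fix $v$, and let $d=\|v\|_\infty$, so that $1\le d<m$.
A line parallel to $v$ contains at most $r=\lceil m/d\rceil\le 2m/d$ points of $G$.
Put $L=\lceil\log_2r\rceil$.

Since $v$ has length less than $2m$, passing from $p$ to $p^*$ changes $\det(v,p)$ by less than $1$.
So $|\det(v,x-c)|<3$ holds at the three vertices $x$ of a triangle $a^*b^*c^*$ in our group, and by convexity it holds at $x=q$.
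This leaves at most six values for the integer $\det(v,c)$, and thus at most $6r$ choices for $c$.

For each $c$, at most $4+L$ rows of direction $v$ are next to $c$, because $L$ halvings reduce the row of level $0$ through $c$ to a single point.
By Lemma~\ref{lem:fans}, they give at most $L(L+4)$ fans.
The point $q$ lies in at most two triangles of each fan, unless $c^*=q$.
That happens for at most one $c$, and then we count all the triangles of the fan, of which there are fewer than $r$.
So the group has at most
\[
(2\cdot6r+r)\,L(L+4)=O(r^{3/2})
\]
triangles. There are at most $8d$ directions with $\|v\|_\infty=d$, and so the total is
\[
\sum_{d=1}^{m-1}8d\cdot O\big((m/d)^{3/2}\big)
=O\Big(m^{3/2}\sum_{d=1}^{m-1}d^{-1/2}\Big)=O(m^2).\qedhere
\]
\end{proof}

\section{Dyadic grids of arcs}\label{sec:arcs}

Let $P$ be a dyadic grid of $N=m^2$ points, rotated so that their $y$-coordinates are distinct.
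Let $n\ge2N$ and $k=\lfloor n/N\rfloor\ge2$.
Choose numbers $k_p\in\{k,k+1\}$, for $p\in P$, with sum $n$.

\begin{defini}
For $\delta>0$, the \textbf{arc} of $p\in P$ is the set
\[
A_p=\{p+(\delta t,\delta^3t^2): t=1,\dots,k_p\}.
\]
The union $S$ of these sets is a \textbf{dyadic grid of arcs}.
\end{defini}

The arc of $p=(x_p,y_p)$ lies on the parabola $y=y_p+\delta(x-x_p)^2$.
As $\delta\to0$, the arc shrinks to $p$, and the lines through two of its points tend to the horizontal line through $p$, which contains no other point of $P$.
Since $P$ is in general position, $S$ is therefore a set of $n$ points in general position for small $\delta$.
From now on, $\delta$ is sufficiently small in terms of $P$ and $n$.

\begin{lemma}\label{lem:lower}
We have $\tau(S)=\Omega(N^2k^3)$.
\end{lemma}

\begin{proof}
Let $p,p'\in P$ with $y_p<y_{p'}$, let $a,b\in A_p$ be distinct, and let $c\in A_{p'}$.
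There are at least $\binom N2\binom k2k$ such triangles $abc$, and we check that each is empty.
The point $c$ is above the parabola of $A_p$. By convexity the interior of $abc$ is strictly above that parabola, so it misses $A_p$.
The sides $ca$ and $cb$ both tend to the non-horizontal segment $p'p$, whereas the segments from $c$ to the other points of $A_{p'}$ are nearly horizontal. So the interior misses $A_{p'}$.
Finally, $abc$ misses all other arcs, since the segment $pp'$ contains no third point of $P$.
\end{proof}

\begin{lemma}\label{lem:upper}
We have $\tau(S)=O(N^2k^3)$, and each point $q$ of the plane lies in $O(Nk^3)$ empty triangles of $S$.
\end{lemma}

\begin{proof}
Let $\famsym$ consist of the empty triangles of $P$ and all closed segments joining two points of $P$.
A point $x$ lies in at most $N$ of the segments, as each $p\in P\setminus\{x\}$ is an endpoint of at most one segment containing $x$.
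By Theorem~\ref{thm:grid}, every point thus lies in $O(N)$ members of $\famsym$.
Every member contains a point of $P$, so $|\famsym|=O(N^2)$.

If finitely many compact sets have no common point, then neither do their $\rho$-neighborhoods for small $\rho>0$.
Apply this to each of the finitely many subfamilies of $\famsym$ with no common point.
We get a $\rho>0$, depending only on $P$, such that every point of the plane is within distance $\rho$ of only $O(N)$ members of~$\famsym$.
Take $\delta$ so small that each $A_p$ is within distance $\rho$ of $p$.

Assign to each empty triangle $\Delta$ of $S$ a member $F\in\famsym$ such that the vertices of $\Delta$ belong to the arcs of the vertices of $F$.
If $\Delta$ uses at most two arcs, a segment will do.
If it uses three arcs $A_p,A_{p'},A_{p''}$, take $F=pp'p''$. This triangle is empty, since the arc of a point of $P$ stabbing it would lie in the interior of $\Delta$.

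Each $F$ is assigned to at most $(3k+3)^3$ triangles, which gives $\tau(S)=O(N^2k^3)$.
Moreover, $\Delta$ lies in the $\rho$-neighborhood of $F$, because this neighborhood is convex and contains the vertices of $\Delta$.
So only $O(N)$ members $F$ are assigned to triangles containing $q$, which gives the second bound.
\end{proof}

It remains to choose the size of the grid.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $3\le n<8$, take $n$ points in convex position.
For $n\ge8$, let $m=\max\{2,\lfloor n^{\alpha/2}/2\rfloor\}$.
Then $N=m^2\le n/2$, $N=\Theta(n^\alpha)$ and $k=\Theta(n^{1-\alpha})$, with absolute constants.
By Lemmas~\ref{lem:lower} and~\ref{lem:upper}, the dyadic grid of arcs $S$ has $\Theta(N^2k^3)=\Theta(n^{3-\alpha})$ empty triangles, and each point of the plane lies in $O(Nk^3)=O(n^{3-2\alpha})$ of them.
\end{proof}

\end{document}
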